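\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathrm U}
\newcommand{\Ut}{\widetilde{\mathrm U}}
\newcommand{\Ue}{\mathrm U^{\mathrm{ev}}}
\newcommand{\Ua}{\mathrm U_q(\widehat{\gl}_m)}
\newcommand{\Yt}{\widetilde{\mathrm Y}_q(\gl_m)}
\newcommand{\Pt}{\widetilde{\mathrm P}_q(\gl_m)}
\newcommand{\Ar}{\mathrm A}
\newcommand{\At}{\widetilde{\mathrm A}_0}
\newcommand{\Cr}{\mathrm C}
\newcommand{\A}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
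\newcommand{\ve}{\varepsilon}
\newcommand{\oT}{\overline T}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The $q$-Analogue of the Olshanski Algebra\\
and Defining Relations for Centralizers in $\U_q(\gl_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopkins and Molev embedded the $q$-Yangian into a projective limit $\Ar_m$ of
centralizers in $\U_q(\gl_n)$. They conjectured that $\Ar_m$ is the tensor
product of the $q$-Yangian and a polynomial algebra. We show that this is false
for every $m\geqslant1$, and that it becomes true when the $q$-Yangian is
enlarged to a parabolic subalgebra of the quantum affine algebra. We also find
generators, defining relations and a tableau basis for each centralizer before
the limit is taken. The results hold whenever $q$ is not a root of unity. If
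centralizers are understood as invariants of the divided powers, they hold over
every commutative ring and for every invertible $q$.
\end{abstract}

\noindent{\it Key words:} centralizer construction; quantum affine algebra;
quantum minors; standard monomials

\noindent{\it Mathematics Subject Classification:} 17B37; 81R10

\section{Introduction}

The {\it centralizer construction\/} of Olshanski \cite{O} produces the Yangian
$\mathrm Y(\gl_m)$ from the centralizers of $\gl_{n-m}$ in $\U(\gl_n)$. As
$n\to\infty$, these centralizers have a projective limit, which is the tensor
product of the Yangian and a polynomial algebra; see also \cite{M}. There are
similar theorems for the orthogonal and symplectic Lie algebras, due to Molev
and Olshanski \cite{MO}, and for the queer Lie superalgebra, due to Nazarov and
Sergeev \cite{NS}.

A quantum version was introduced by Hopkins and Molev \cite{HM}. They work in
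the subalgebra $\Ut_q(\gl_n)$ of $\U_q(\gl_n)$ generated by
\begin{equation}\label{tau}
\tau_{ij}=t_{ij}\bar t_{jj}\quad(i>j),\qquad
\bar\tau_{ij}=\bar t_{ij}\bar t_{jj}\quad(i\leqslant j),
\end{equation}
where $t_{ij},\bar t_{ij}$ are the $RTT$ generators. Let $\Ar_m(n)$ be the
centralizer of the generators whose indices both exceed $m$. The {\it Olshanski
algebra\/} $\Ar_m$ is the filtered projective limit of the $\Ar_m(n)$. By
\cite[Theorem~5.4]{HM}, over $\mathbb C(q)$ there is an embedding
\begin{equation}\label{emb}
\varphi:\Yt\hookrightarrow\Ar_m
\end{equation}
of the corresponding version of the $q$-Yangian. Conjecture~5.8 of \cite{HM}
asserts that
\begin{equation}\label{conj}
\Ar_m=\At\ot\Yt,
\end{equation}
where $\At$ is generated by the coefficients of a virtual quantum determinant.
As far as we know, the conjecture has remained open.

In this paper we determine $\Ar_m$. The decomposition \eqref{conj} fails for all
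$m\geqslant1$, because its right hand side does not contain the elements
$\bar\tau_{ij}$ with $i\leqslant j\leqslant m$. We prove that these are the only
missing generators. Adjoining them to $\Yt$ inside the quantum affine algebra
gives an algebra $\Pt$, and
\begin{equation}\label{true}
\Ar_m=\At\ot\Pt
\end{equation}
(Theorem~\ref{thm:limit}). Apart from its Cartan part, $\Pt$ is a parabolic
subalgebra of the kind studied by Bostanci and Kus \cite{BK}, whereas the
$q$-Yangian is a Borel subalgebra.

We deduce \eqref{true} from a presentation of every term of the projective
system:
\begin{equation}\label{pres}
\Ar_m(n)\cong\big(\Bbbk[c_1,c_2,\dots]\ot\Pt\big)\big/
\big(\Theta^{(r)}_{IJ}\ :\ r>n-m\big)
\end{equation}
(Theorem~\ref{thm:finite}). Here $\Bbbk$ is the ground ring and the
$\Theta^{(r)}_{IJ}$ are the coefficients of explicit combinations of quantum
minors. The same theorem gives a basis of $\Ar_m(n)$ in terms of pairs of skew
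tableaux. As a consequence, the centralizer of $\U_q(\gl_{n-m})$ in the whole of
$\U_q(\gl_n)$ is an explicit truncation of the quantum affine algebra
(Corollary~\ref{cor:full}).

These results hold over any integral domain in which $q$ is not a root of unity.
At a root of unity the ordinary centralizer is larger (Remark~\ref{rem:root}),
and its natural substitute is the algebra of invariants of the divided powers.
With this definition we prove \eqref{emb}, \eqref{true} and \eqref{pres} for
every commutative ring and every invertible $q$.

The proof has two halves. First we construct linearly independent products of
quantum minors. This is modelled on the work of Sottile and Sturmfels \cite{SS},
who described by skew tableaux the leading terms of products of minors of a
commutative polynomial matrix. Then we bound the number of invariants from above.
For this we use the filtration of Joseph and Letzter \cite{JL}, the multiplicity
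argument of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}, and two results
of Lusztig \cite{L} on Weyl modules. The action of divided powers on the even
part of a quantum group is studied in general type by Losev, Tsymbaliuk and Vu
\cite{LTV}. They assume that $q^2-1$ is invertible, so we verify directly what we
need about this action.

\section{Definitions and preliminaries}

Let $\Bbbk$ be a nonzero commutative ring and let $q\in\Bbbk$ be invertible. The
universal case is $\A=\ZZ[q,q^{-1}]$, which we embed in $\mathbb C$ by choosing
a transcendental value of $q$. Our conventions are those of \cite{HM}. Put
\[
R=q\sum_iE_{ii}\ot E_{ii}+\sum_{i\ne j}E_{ii}\ot E_{jj}
+(q-q^{-1})\sum_{i<j}E_{ij}\ot E_{ji}.
\]
The algebra $\U_n=\U_q(\gl_n)$ is generated by the entries of a lower triangular
matrix $T=[t_{ij}]$ and an upper triangular matrix $\oT=[\bar t_{ij}]$, with
$t_{ii}\bar t_{ii}=\bar t_{ii}t_{ii}=1$ and
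\begin{equation}\label{rtt}
RT_1T_2=T_2T_1R,\qquad R\oT_1\oT_2=\oT_2\oT_1R,\qquad R\oT_1T_2=T_2\oT_1R.
\end{equation}
The first and third relations read
\begin{align}
q^{\delta_{ij}}t_{ia}t_{jb}-q^{\delta_{ab}}t_{jb}t_{ia}
&=(q-q^{-1})(\delta_{b<a}-\delta_{i<j})\,t_{ja}t_{ib},\label{tt}\\
q^{\delta_{ij}}\bar t_{ia}t_{jb}-q^{\delta_{ab}}t_{jb}\bar t_{ia}
&=(q-q^{-1})(\delta_{b<a}\,t_{ja}\bar t_{ib}-\delta_{i<j}\,\bar t_{ja}t_{ib}),
\label{tbt}
\end{align}
and the second is \eqref{tt} with bars. Give $t_{ij}$ and $\bar t_{ij}$ the
{\it weight\/} $\ve_i-\ve_j\in\ZZ^n$, and the {\it degrees\/} $-\frac12$ and
$\frac12$ respectively. Both assignments define gradings. If $x$ has weight
$\omega$, then $t_{ii}x=q^{\omega_i}xt_{ii}$.

Let $\Ut_n$ be the subalgebra generated by the elements \eqref{tau}. Set
$\tau_{ii}=1$ and $y_i=\bar\tau_{ii}$, and let $\Ue_n$ be generated by $\Ut_n$
and the $y_i^{-1}$. We have $\deg\tau_{ij}=0$ and $\deg\bar\tau_{ij}=1$, so the
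degree induces the filtration used in \cite{HM}.

Define the {\it length\/} of $\tau_{ij}$ as $i-j$, and that of $\bar\tau_{ij}$
as $n+i-j$. The {\it height\/} of a word in the generators \eqref{tau} is the
sum of the lengths of its letters. Its {\it energy\/} is the sum of their
squares. The height is determined by the weight and degree, and there are
finitely many words of each height.

\begin{lem}\label{lem:pbw}
If $x,x'$ are generators \eqref{tau} of weights $\omega,\omega'$, then for some
$e\equiv(\omega,\omega')\bmod 2$ the element $xx'-q^ex'x$ is a combination of
words of the same height and larger energy. For any ordering of the generators,
the ordered monomials form a basis of $\Ut_n$. Allowing negative powers of the
$y_i$ gives a basis of $\Ue_n$, and
\begin{equation}\label{parity}
\U_n=\bigoplus_{\epsilon\in\{0,1\}^n}\Ue_n\,\bar t^{\,\epsilon},\qquad
\bar t^{\,\epsilon}=\bar t_{11}^{\,\epsilon_1}\cdots\bar t_{nn}^{\,\epsilon_n}.
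\end{equation}
\end{lem}

\begin{proof}
Multiply the relations on the right by $\bar t_{aa}\bar t_{bb}$. They become
relations between the elements \eqref{tau}, in which the two terms on the left
differ by a factor $q^e$ with
$e\equiv\delta_{ij}+\delta_{ab}+\delta_{ja}+\delta_{ib}$.
By \eqref{tt}, two entries in one row or column commute up to a power of $q$.
For other pairs we may take $i<j$. The right hand side then vanishes unless
$a<b$, in which case the energy increases by $2(j-i)(b-a)$. The same holds with
bars. The two terms on the right of \eqref{tbt} increase the energy by
$2(n+i-j)(a-b)$ and $2(j-i)(n+b-a)$, and these numbers are positive when the
terms are present. This proves the first claim.

It follows that each word is a power of $q$ times its ordered rearrangement,
plus ordered monomials of larger energy. So the proposed bases span, and the
transition between two orderings is triangular. For the standard ordering they
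are independent over $\A$, by the Poincar\'e--Birkhoff--Witt theorem over
$\mathbb C$ (see \cite[Section~2]{HM}). The general case follows by base change.
\end{proof}

We say that $x\in\Ut_n$ has {\it leading monomial\/} $M$ if $x$ is a unit
multiple of $M$ plus monomials of the same height and larger energy. The order
of the letters of $M$ is immaterial. By Lemma~\ref{lem:pbw}, leading monomials
are multiplicative, and any family of elements with distinct leading monomials
is part of a basis of $\Ut_n$.

The {\it quantum affine algebra\/} $\Ua$ is generated by the coefficients of the
entries
\[
t_{ij}(u)=\sum_{r\geqslant0}t_{ij}^{(r)}u^{-r},\qquad
\bar t_{ij}(u)=\sum_{r\geqslant0}\bar t_{ij}^{\,(r)}u^{r}
\]
of two $m\times m$ matrices $T(u)$ and $\oT(u)$. Their constant terms are lower
and upper triangular, with mutually inverse diagonal entries. The relations are
\eqref{rtt}, with argument $u$ in the first tensor factor and $v$ in the second,
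and with $R$ replaced by $uR_{21}^{-1}-vR$. The first of them reads
\begin{multline}\label{aff}
(q^{-\delta_{ij}}u-q^{\delta_{ij}}v)\,t_{ia}(u)t_{jb}(v)
+(q^{-1}-q)(u\delta_{i>j}+v\delta_{i<j})\,t_{ja}(u)t_{ib}(v)\\
=(q^{-\delta_{ab}}u-q^{\delta_{ab}}v)\,t_{jb}(v)t_{ia}(u)
+(q^{-1}-q)(u\delta_{a<b}+v\delta_{a>b})\,t_{ja}(v)t_{ib}(u).
\end{multline}
Setting $u=0$ in the other two gives
\begin{equation}\label{zero}
R\,\oT_1(0)\oT_2(v)=\oT_2(v)\oT_1(0)R,\qquad
R\,\oT_1(0)T_2(v)=T_2(v)\oT_1(0)R.
\end{equation}
The algebra is graded by weight as before, and by the degree
$\deg t^{(r)}_{ij}=-\deg\bar t^{\,(r)}_{ij}=r-\frac12$.

\begin{defin}
The algebra $\Yt\subset\Ua$ is generated by the coefficients $\tau_{ij}^{(r)}$
of the series $\tau_{ij}(u)=t_{ij}(u)\bar t^{\,(0)}_{jj}$. The algebra
$\Pt\subset\Ua$ is generated by $\Yt$ and the elements
$\bar\tau^{(0)}_{ij}=\bar t^{\,(0)}_{ij}\bar t^{\,(0)}_{jj}$ with $i\leqslant j$.
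\end{defin}

The scalars $\tau^{(0)}_{ij}$ with $i\leqslant j$ are not counted as generators.
Order the $\tau_{ij}^{(r)}$ lexicographically by $(i,j,r)$, and place the
$\bar\tau^{(0)}_{ij}$ after them, ordered by $(i,j)$.

\begin{lem}\label{lem:span}
The algebras $\Yt$ and $\Pt$ are spanned by the ordered monomials in their
generators.
\end{lem}

\begin{proof}
We first sort words in the $t_{ij}^{(r)}$ and $\bar t_{ij}^{\,(0)}$. By
\eqref{zero}, the barred letters can be moved to the right. If $G$ is a series
in $u^{-1}$ and $v^{-1}$, then each of its coefficients is a finite combination
of the coefficients of $(u-v)G$, and also of those of $(q^{-1}u-qv)G$. So for
$i>j$, relation \eqref{aff} rewrites a product of letters from rows $i,j$ in
terms of products from rows $j,i$. For $i=j$ and $a\ne b$, it rewrites a product
from columns $b,a$ in terms of products from columns $a,b$. For $i=j$ and $a=b$,
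it says that the coefficients of $t_{ia}(u)$ commute. Thus we can sort by rows,
then by columns, then by $r$. The barred letters are sorted likewise, using
\eqref{tt}.

Every step preserves the multiset of column indices, and the
$\bar t^{\,(0)}_{jj}$ commute with all letters up to powers of $q$. Attaching a
factor $\bar t^{\,(0)}_{jj}$ to each letter from column $j$ gives the lemma.
\end{proof}

For $I=\{i_1<\dots<i_s\}$ and $J=\{j_1<\dots<j_s\}$, the {\it quantum minor\/}
of $T(u)$ is
\begin{equation}\label{minor}
t_{IJ}(u)=\sum_{\sigma\in\mathfrak S_s}(-q)^{-l(\sigma)}\,
t_{i_{\sigma(1)}j_1}(u)\,t_{i_{\sigma(2)}j_2}(q^{-2}u)\cdots
t_{i_{\sigma(s)}j_s}(q^{-2s+2}u).
\end{equation}
It equals $1$ for $s=0$. The same formula defines the minors of any matrix
depending on $u$, in particular the minors $\bar t_{IJ}(u)$ of $\oT(u)$.

From now on $n=m+k$, $\Pc=\{1,\dots,m\}$ and $\Qc=\{m+1,\dots,n\}$. The letters
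$I,J$ denote subsets of $\Pc$ of the same cardinality $s\geqslant0$. We write
$\U_\Qc$, $\Ut_\Qc$, $\Ue_\Qc$ for the copies of $\U_k$, $\Ut_k$, $\Ue_k$ in
$\U_n$ with indices in $\Qc$. Let $\Delta_{IJ}(u)$ and $\bar\Delta_{IJ}(u)$ be
the minors of $T-\oT u^{-1}$ and $\oT-Tu$ with rows $I\cup\Qc$ and columns
$J\cup\Qc$. The subscripts are omitted when $s=0$.

We use the quantum Sylvester theorem in the following form. It is
\cite[Lemma~3.4]{HM} composed with a rescaling of $u$ and the evaluation map.
The commutation property is recalled in \cite[Section~2]{HM}.

\begin{prop}\label{prop:syl}
The coefficients of the $\Delta_{IJ}(u)$ commute with $\U_\Qc$. There is a
homomorphism $\Psi_n:\Ua\to\U_n$ such that for all $I,J$
\[
\Psi_n(t_{IJ}(u))=\Delta(u)^{-1}\Delta_{IJ}(u),\qquad
\Psi_n(\bar t_{IJ}(u))=\bar\Delta(u)^{-1}\bar\Delta_{IJ}(u).
\]
\end{prop}

In \cite{HM} this is proved over $\mathbb C$. It amounts to identities between
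elements of the algebra $\U_n$ over $\A$, which embeds in the complex algebra by
Lemma~\ref{lem:pbw}. Hence it holds over every $\Bbbk$.

Since $\bar\Delta_{IJ}(u)=\Delta_{IJ}(u)\prod_{p=0}^{k+s-1}(-q^{-2p}u)$, we have
\begin{equation}\label{two}
\Delta(u)\Psi_n(t_{IJ}(u))=\Delta_{IJ}(u)
=(-u)^{-s}q^{s(2k+s-1)}\Delta(u)\Psi_n(\bar t_{IJ}(u)).
\end{equation}
Put $g=\prod_{a\in\Qc}\bar t_{aa}$. Let $\Cr=\Bbbk[c_1,c_2,\dots]$, where $c_r$
has weight zero and degree $r$, and let $c(u)=1+\sum_{r\geqslant1}c_ru^{-r}$.
The coefficients of $\Delta(u)g$ are central in $\U_\Qc$. So the assignment
$c(u)\mapsto\Delta(u)g$, together with $\Psi_n$, defines a homomorphism
\[
\Phi_n:\Cr\ot\Pt\to\Ut_n .
\]
It preserves weight and degree, and its image commutes with $\U_\Qc$. Explicitly,
\begin{equation}\label{Phi}
c(u)\mapsto\Delta(u)g,\quad
c(u)\tau_{ij}(u)\mapsto\Delta_{\{i\}\{j\}}(u)\bar t_{jj}g,\quad
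\tau_{ij}^{(0)}\mapsto\tau_{ij},\quad
\bar\tau_{ij}^{(0)}\mapsto\bar\tau_{ij}.
\end{equation}

\section{Modified quantum minors and standard monomials}

The polynomial $\Delta_{IJ}(u)$ can have degree $k+s$ in $u^{-1}$. We begin by
correcting the minors so that the degree drops to $k$. Fix $\kappa\in\Bbbk$ and
set
\begin{equation}\label{theta}
\theta_{IJ}(u)=\sum(-q)^{-l(I',I'')-l(J',J'')}\,q^{2p(s-p)}\,(\kappa u^{-1})^p\;
t_{I'J'}(u)\,\bar t_{I''J''}(0).
\end{equation}
The sum is over $0\leqslant p\leqslant s$ and the decompositions
$I=I'\sqcup I''$, $J=J'\sqcup J''$ with $|I''|=|J''|=p$. Here $l(I',I'')$ is the
number of pairs $(i',i'')\in I'\times I''$ with $i'>i''$. Define
$\Theta^{(r)}_{IJ}\in\Cr\ot\Pt$ by
\begin{equation}\label{Theta}
\sum_{r\geqslant0}\Theta^{(r)}_{IJ}u^{-r}
=c(u)\,\theta_{IJ}(u)\prod_{j\in J}\bar t^{\,(0)}_{jj}.
\end{equation}
This element has degree $r$ and weight $\sum_{i\in I}\ve_i-\sum_{j\in J}\ve_j$.
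For $s=0$ the series \eqref{Theta} is $c(u)$, and for $s=1$ it is
$c(u)\big(\tau_{ij}(u)+\kappa u^{-1}\bar\tau_{ij}^{(0)}\big)$.

\begin{lem}\label{lem:van}
If $\kappa=q^{2k}$, then $\Phi_n(\Theta^{(r)}_{IJ})=0$ for all $r>k$.
\end{lem}

\begin{proof}
Let $T^*(u)=-\kappa u^{-1}\oT(u)$. Its minors are
$t^*_{IJ}(u)=(-u)^{-s}q^{s(2k+s-1)}\bar t_{IJ}(u)$. Define $\theta^*_{IJ}(u)$ by
\eqref{theta} with $t^*$ in place of $t$. By \eqref{two},
\[
\Delta(u)\Psi_n(\theta_{IJ}(u))=\Delta(u)\Psi_n(\theta^*_{IJ}(u)).
\]
As $\Delta(u)$ has degree $k$ in $u^{-1}$, it is enough to show that
$\theta^*_{IJ}(u)$ has no negative powers of $u$.

We use exterior variables, as in the theory of $q$-Manin matrices \cite{CFRS}.
Let $\psi_1,\dots,\psi_m$ commute with $\Ua$ and satisfy $\psi_i^2=0$ and
$\psi_j\psi_i=-q^{-1}\psi_i\psi_j$ for $i<j$. Put
\[
\xi_j(u)=\sum_i\psi_it^*_{ij}(u),\qquad
\bar\xi_j=\sum_i\psi_i\bar t^{\,(0)}_{ij},\qquad
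\psi_I=\psi_{i_1}\cdots\psi_{i_s}.
\]
By \eqref{minor},
$\xi_{j_1}(u)\cdots\xi_{j_s}(q^{-2s+2}u)=\sum_I\psi_It^*_{IJ}(u)$, and similarly
for the $\bar\xi_j$. By \eqref{zero}, relation \eqref{tbt} holds for the entries
of $\oT(0)$ and $T^*(u)$. Multiplying it by $\psi_j\psi_i$ and summing over
$i,j$, we get
\[
\bar\xi_a\,\xi_b(u)=-q\,\xi_b(u)\,\bar\xi_a\qquad\text{for}\quad a<b.
\]
Let $D$ be the operator $f(u)\mapsto f(q^{-2}u)$. Then
\[
\big(\xi_{j_1}(u)D+\kappa u^{-1}\bar\xi_{j_1}\big)\cdots
\big(\xi_{j_s}(u)D+\kappa u^{-1}\bar\xi_{j_s}\big)\cdot1
=\sum_I\psi_I\,\theta^*_{IJ}(u).
\]
Indeed, expand the product, let $J''$ index the barred factors, and move these
to the right. A pair $(j',j'')\in J'\times J''$ contributes $-q$ if $j'>j''$,
and it contributes $q^2$ through $D$ if $j'<j''$. Also
$\psi_{I'}\psi_{I''}=(-q)^{-l(I',I'')}\psi_I$. This gives the coefficients in
\eqref{theta}. Each factor on the left takes power series in $u$ to power series
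in $u$, because the two terms in $u^{-1}$ cancel. The lemma follows.
\end{proof}

Write $a'=m+a$ for $1\leqslant a\leqslant k$.

\begin{lem}\label{lem:lead}
Let $s\leqslant r\leqslant k$ and put $l=r-s$. For any $\kappa$, the element
$\Phi_n(\Theta^{(r)}_{IJ})$ has leading monomial
\begin{equation}\label{lead}
\prod_{p=1}^s\tau_{(l+p)',\,j_p}\ \bar\tau_{i_p,\,(k-r+p)'}\
\prod_{a=1}^{k-r}\tau_{(a+r)',\,a'}\ \prod_{a=1}^{l}\bar\tau_{a',\,(a+k-l)'}.
\end{equation}
\end{lem}

\begin{proof}
Expand this element by \eqref{two}, \eqref{theta} and \eqref{minor}. Each word
that occurs has one letter from each column $j\in J\cup\Qc$ and one from each
row in $I\cup\Qc$, and exactly $r$ letters are barred. Set $\sigma(j)=i$ if the
letter in column $j$ is $\tau_{ij}$, and $\sigma(j)=i+n$ if it is
$\bar\tau_{ij}$. Extend $\sigma$ to a bijection
\[
\sigma:(J\cup\Qc)+n\ZZ\to(I\cup\Qc)+n\ZZ,\qquad\sigma(j+n)=\sigma(j)+n.
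\]
The height and energy of the word are the sums of $\sigma(j)-j$ and
$(\sigma(j)-j)^2$ over a period.

Consider all such periodic bijections of the given height. Suppose that $j<h$
and $\sigma(j)>\sigma(h)$. Then $j\not\equiv h\bmod n$. Exchanging these two
values periodically keeps the height and lowers the energy by
$2(h-j)(\sigma(j)-\sigma(h))$. So a bijection of least energy is increasing.
There is exactly one increasing bijection of the given height. It sends the
$p$-th positive element of the source to the $(p+r)$-th positive element of the
target, and its word is \eqref{lead}.

This word has no letter with both indices in $\Pc$. Hence it arises only from
the term of \eqref{theta} with $J''=\varnothing$, where it occurs once, with a
unit coefficient.
\end{proof}

Let $\nu\subset\mu$ be partitions. Let $\mathsf S$ and $\mathsf T$ be fillings
of $\mu/\nu$ by elements of $\Pc$, where $\mathsf T$ is semistandard and
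$\mathsf S$ is semistandard for the reversed order on $\Pc$. Denote by $I_h$ and
$J_h$ the sets of entries of $\mathsf S$ and $\mathsf T$ in column $h$, which
may be empty. Denote by $r_h$ the length of column $h$ of $\mu$. A {\it standard
monomial\/} is a product
\begin{equation}\label{std}
M\cdot\Theta^{(r_1)}_{I_1J_1}\Theta^{(r_2)}_{I_2J_2}\cdots
\Theta^{(r_{\mu_1})}_{I_{\mu_1}J_{\mu_1}},
\end{equation}
where $M$ is an ordered monomial in the $\tau^{(0)}_{ij}$ and
$\bar\tau^{(0)}_{ij}$. Its {\it depth\/} is the number $\ell(\mu)=r_1$ of rows
of $\mu$.

We record weights by variables $\mathbf v=(v_1,\dots,v_m)$ and the degree by
$\zeta$. The monomials $M$ have the generating series
\[
H=\prod_{i>j}(1-v_i/v_j)^{-1}\prod_{i\leqslant j}(1-\zeta v_i/v_j)^{-1}.
\]
Therefore the standard monomials of depth at most $k$ have the generating series
\begin{equation}\label{char}
H\sum_{\nu\subset\mu,\ \ell(\mu)\leqslant k}\zeta^{|\mu|}\,
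s_{\mu/\nu}(\mathbf v)\,s_{\mu/\nu}(\mathbf v^{-1}),
\end{equation}
where $s_{\mu/\nu}$ is the skew Schur polynomial.

\begin{thm}\label{thm:kernel}
{\rm(i)} For any $\kappa$, the standard monomials form a basis of $\Cr\ot\Pt$.
The ordered monomials form bases of $\Yt$ and $\Pt$.

{\rm(ii)} Let $\kappa=q^{2k}$. The kernel of $\Phi_n$ is spanned by the standard
monomials of depth greater than $k$, and it is generated as an ideal by the
$\Theta^{(r)}_{IJ}$ with $r>k$. The images of the other standard monomials are
part of a basis of $\Ut_n$.
\end{thm}

\begin{proof}
We first show that a standard monomial of depth at most $k$ can be recovered
from the leading monomial of its image. The letters with both indices in $\Pc$
give $M$. In the notation of Lemma~\ref{lem:lead}, a column of $\mu/\nu$
occupies rows $l+1,\dots,r$, with $j_p$ in row $l+p$ and $i_p$ in row $r+1-p$.
So for $1\leqslant a\leqslant k$ and $i,j\in\Pc$:
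\begin{itemize}
\item the exponent of $\tau_{a',j}$ is the number of entries $j$ in row $a$ of
$\mathsf T$;
\item the exponent of $\bar\tau_{i,(k+1-a)'}$ is the number of entries $i$ in
row $a$ of $\mathsf S$;
\item the exponent of $\bar\tau_{1',(k+1-a)'}$ is $\nu_a-\nu_{a+1}$.
\end{itemize}
These numbers determine $\nu,\mu,\mathsf S,\mathsf T$. Hence, for any $\kappa$,
the images of the standard monomials of depth at most $k$ are part of a basis of
$\Ut_n$.

Now we use the identity \cite[Chapter~I.5, Example~28]{Mac}
\[
\sum_{\nu\subset\mu}\zeta^{|\mu|}s_{\mu/\nu}(\mathbf v)s_{\mu/\nu}(\mathbf v^{-1})
=\prod_{r\geqslant1}\Big((1-\zeta^r)^{-1}\prod_{i,j=1}^m(1-\zeta^rv_i/v_j)^{-1}\Big).
\]
Multiplied by $H$, it says that in each weight and degree there are as many
standard monomials as ordered monomials in the $c_r$ and the generators of
$\Pt$. Call this finite number $N$, and let $V$ be the corresponding component
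of $\Cr\ot\Pt$. By Lemma~\ref{lem:span}, the ordered monomials give a surjection
$\Bbbk^N\to V$. Take $k$ at least equal to the degree. By the first paragraph,
$\Phi_n$ followed by a projection gives a map $V\to\Bbbk^N$ which sends the
standard monomials to the coordinate vectors. The composite is a surjective
endomorphism of $\Bbbk^N$, hence bijective. So both maps are bijective, which
proves (i).

A standard monomial of depth greater than $k$ lies in the ideal described in
(ii). This ideal lies in the kernel by Lemma~\ref{lem:van}. The remaining
standard monomials have independent images, so (ii) follows from (i).
\end{proof}

\section{Centralizers in $\U_q(\gl_n)$}

We now identify the image of $\Phi_n$. Over $\mathbb Q(q)$, the algebra $\U_n$
has Chevalley generators
\[
K_a=t_{aa}\bar t_{a+1,a+1},\qquad
e_a=-\frac{\bar t_{a,a+1}t_{aa}}{q-q^{-1}},\qquad
f_a=\frac{\bar t_{aa}t_{a+1,a}}{q-q^{-1}}.
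\]
It is a Hopf algebra with the matrix coproduct on $T$ and $\oT$, and its
antipode $S$ inverts these matrices. The coproducts of $e_a$ and $f_a$ are
$1\ot e_a+e_a\ot K_a$ and $f_a\ot1+K_a^{-1}\ot f_a$. So their adjoint actions
are
\[
E_a(x)=(e_ax-xe_a)K_a^{-1},\qquad F_a(x)=f_ax-K_a^{-1}xK_af_a.
\]
These operators preserve the degree. We write $[p]=(q^p-q^{-p})/(q-q^{-1})$ and
$E_a^{(p)}=E_a^p/[p]!$, and we use the same notation for other divided powers.

The symbol $\doteq$ will mean equality after each term is multiplied by a
suitable factor $\pm q^j$. For weight vectors $x,x'$ we have the Leibniz rule
\begin{equation}\label{leib}
E_a^{(p)}(xx')\doteq\sum_{i=0}^pE_a^{(i)}(x)\,E_a^{(p-i)}(x'),
\end{equation}
and the same rule for $F_a$.

Put $\rho_{ij}=\bar t_{ij}t_{jj}=\bar\tau_{ij}y_j^{-1}$, so that $\rho_{ii}=1$.
Put also $\alpha_a=\ve_a-\ve_{a+1}$ and $y^\la=\prod_iy_i^{\la_i}$, so that
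$K_a^{-2}=y^{\alpha_a}$. Apply \eqref{tbt} to the pairs
$(\bar t_{a,a+1},t_{ij})$ and $(\bar t_{ij},t_{a+1,a})$, and use the
triangularity of $T$ and $\oT$. This gives
\begin{equation}\label{EF}
\begin{aligned}
E_a(\tau_{ij})&\doteq\delta_{i,a+1}\,\tau_{aj}
+\delta_{ja}\,\tau_{i,a+1}\,y^{\alpha_a}&&(i>j),\\
F_a(\rho_{ij})&\doteq\delta_{ia}\,\rho_{a+1,j}
+\delta_{j,a+1}\,\rho_{ia}\,y^{\alpha_a}&&(i<j).
\end{aligned}
\end{equation}
Next let
\[
\phi_a=\tau_{a+1,a}\doteq(q-q^{-1})f_a,\qquad
\eta_a=\rho_{a,a+1}\doteq(q-q^{-1})e_aK_a^{-1}.
\]
For a weight vector $x$, the element $F_a(x)$ is a combination of $\phi_ax$ and
$x\phi_a$, and $E_a(x)$ is a combination of $\eta_ax$ and $x\eta_a$. With
$n_a=\la_{a+1}-\la_a$ we find
$F_a(\phi_a^iy^\la)=(1-q^{2(i-n_a)})f_a\phi_a^iy^\la$, and there is a similar
formula for $E_a$. Hence
\begin{equation}\label{binom}
F_a^{(p)}(\phi_a^iy^\la)\doteq\qbin{i-n_a+p-1}{p}\phi_a^{i+p}y^\la,\qquad
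E_a^{(p)}(y^\la\eta_a^i)\doteq\qbin{i-n_a+p-1}{p}y^\la\eta_a^{i+p},
\end{equation}
where the brackets are Gaussian binomial coefficients.

\begin{lem}\label{lem:int}
The operators $E_a^{(p)}$ and $F_a^{(p)}$ preserve the $\A$-algebra $\Ue_n$.
\end{lem}

\begin{proof}
Let $L=\oT\,T^{-1}=[\bar\tau_{ij}][\tau_{ij}]^{-1}$. The last expression is a
Gauss decomposition of $L$ with diagonal entries $y_i$. So $\Ue_n$ is generated
by the $L_{ij}$ and the $y^\la$. By \eqref{leib} and \eqref{binom}, it remains
to treat the $L_{ij}$. Relations \eqref{rtt} give
\begin{equation}\label{adL}
T_2L_1T_2^{-1}=RL_1R^{-1},\qquad\oT_1L_2\oT_1^{\,-1}=R^{-1}L_2R.
\end{equation}
Thus the $L_{ij}$ transform as the product basis of a tensor product of the
vector module and its dual. In each of the two factors, $e_a$ and $f_a$ take a
basis vector to zero or to a unit multiple of another basis vector, and their
squares vanish. So the divided powers preserve the $\A$-span of the $L_{ij}$.
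\end{proof}

By base change, these operators act on $\Ue_n$ over every $\Bbbk$. From now on
we use only those with $m<a<n$. A {\it module\/} will be a $\ZZ^\Qc$-graded
module for Lusztig's divided power form of $\U_\Qc$, that is, a unital module
over the modified algebra of \cite{L}. Examples are $\Ue_n$ and $\Ue_\Qc$. An
{\it invariant\/} is a vector of $\Qc$-weight zero which is killed by all
$e_a^{(p)}$ and $f_a^{(p)}$ with $p\geqslant1$.

\begin{defin}\label{def:A}
The algebra $\Ar_m(n)$ consists of the invariants of $\Ue_n$ which lie in
$\Ut_n$.
\end{defin}

If $\Bbbk$ is a domain and $q$ is not a root of unity, then $\Ar_m(n)$ is the
centralizer of $\Ut_\Qc$ in $\Ut_n$, as in \cite{HM}. Indeed, an element which
commutes with the $y_a$, $a\in\Qc$, has $\Qc$-weight zero. So it centralizes
$\Ut_\Qc$ if and only if it centralizes $\U_\Qc$. Over the fraction field this
means that it is killed by the $E_a$ and $F_a$, and all $[p]!$ are nonzero.

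In particular, the image of $\Phi_n$ lies in $\Ar_m(n)$ over $\A$. By base
change the same is true over every $\Bbbk$.

A {\it Weyl module\/} is the base change of the $\A$-lattice generated by a
lowest weight vector in a finite-dimensional simple module over $\mathbb Q(q)$.
Let $\mathbf U^+$ be the algebra generated by the $e_a^{(p)}$. We need two facts,
which hold over $\A$ and therefore over $\Bbbk$.
\begin{enumerate}
\item[(W1)] As a $\mathbf U^+$-module, the Weyl module with lowest weight $\la$
is the quotient of $\mathbf U^+$ by the left ideal generated by the $e_a^{(p)}$
with $p>\la_{a+1}-\la_a$; see \cite[14.3.2, 14.4.11]{L}.
\item[(W2)] A tensor product of Weyl modules has a filtration whose quotients
are Weyl modules; see \cite[27.1, 27.3]{L}.
\end{enumerate}

Let $N^-$ and $N^+$ be the algebras generated by the $\tau_{ij}$ and by the
$\rho_{ij}$, respectively, with $i,j\in\Qc$. Let $\mathcal X$ be generated by the
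$\tau_{aj}$, and $\mathcal B$ by the $L_{ja}$, with $a\in\Qc$ and $j\in\Pc$.

\begin{lem}\label{lem:fact}
Multiplication gives a bijection
$\Ut_m\ot\mathcal X\ot\mathcal B\ot\Ut_\Qc\to\Ut_n$. The algebra $\Ut_m$
consists of invariants. The algebras $\mathcal X$ and $\mathcal B$ have bases of
ordered monomials in their generators, and they are direct sums of tensor
products of duals of Weyl modules.
\end{lem}

\begin{proof}
Consider the blocks $X=T_{\Qc\Pc}$, $Y=\oT_{\Pc\Qc}$, $Z=T_{\Qc\Qc}$,
$\bar Z=\oT_{\Qc\Qc}$ and $B=L_{\Pc\Qc}=YZ^{-1}$. With $R$-matrices of the
appropriate sizes, \eqref{rtt} gives
\begin{equation}\label{blocks}
Z_2X_1Z_2^{-1}=RX_1,\quad \bar Z_1X_2\bar Z_1^{-1}=R^{-1}X_2,\quad
Y_1Z_2=Z_2Y_1R,\quad RY_1Y_2=Y_2Y_1R.
\end{equation}
It also shows that $\U_m$ commutes with $\U_\Qc$. From the last two relations
and $RZ_1Z_2=Z_2Z_1R$ we get
\[
B_2B_1=RY_1Y_2Z_2^{-1}Z_1^{-1},\qquad B_1B_2=Y_1Y_2Z_2^{-1}Z_1^{-1}R_{21}.
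\]
So $RB_1B_2=B_2B_1R_{21}$, which is \eqref{tt} with the order of the columns
reversed. Hence $\mathcal B$, like $\mathcal X$, is spanned by ordered monomials.

Let $V_B$ and $V_Y$ be the spans of the $L_{ja}$ and of the $\bar\tau_{ja}$ with
$j\in\Pc$, $a\in\Qc$. The two families differ by a unitriangular matrix over
$N^-$, so $V_BN^-=V_YN^-$. The third relation in \eqref{blocks} gives
$V_YN^-=N^-V_Y$. By induction, $V_B^{\,p}N^-=V_Y^{\,p}N^-$ for all $p$.
Lemma~\ref{lem:pbw} now shows that the products of ordered monomials from the
four algebras span $\Ut_n$. In each height their number equals the rank, so they
form a basis.

The algebra $\mathcal X$ is the tensor product over $j\in\Pc$ of the subalgebras
generated by its columns, and $\mathcal B$ is the tensor product of the
subalgebras generated by its rows. By \eqref{blocks} and \eqref{adL}, the
generators of one such factor span the vector module or its dual, and they
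commute up to powers of $q$. Consider the span of their products of a fixed
length. Its weight spaces have rank one. By \eqref{leib}, every monomial in it
is sent to a unit multiple of the highest monomial by a product of the
$E_a^{(p)}$. So its dual is generated by a lowest weight vector and is a Weyl
module.
\end{proof}

Characters of modules are symmetric Laurent polynomials in variables
$\mathbf w=(w_a)_{a\in\Qc}$. Let $\langle\ ,\ \rangle$ be the form for which the
characters of the Weyl modules are orthonormal.

\begin{prop}\label{prop:bound}
Let $\Bbbk$ be a field, and let $W$ be a finite direct sum of tensor products of
duals of Weyl modules. Let $\Ut_{\Qc,d}$ be the component of $\Ut_\Qc$ of degree
$d$. Then the invariants of $W\ot\Ue_\Qc$ which lie in $W\ot\Ut_{\Qc,d}$ form a
space of dimension at most
\[
\sum_{|\nu|=d,\ \ell(\nu)\leqslant k}
\big\langle\ch W\cdot s_\nu(\mathbf w),\,s_\nu(\mathbf w)\big\rangle .
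\]
\end{prop}

\begin{proof}
{\it Step 1: a filtration.} By Lemma~\ref{lem:pbw},
$\Ue_\Qc=\bigoplus_{\la\in\ZZ^\Qc}N^-y^\la N^+$. Work first over $\mathbb Q(q)$.
The operator $E_a$ preserves $y^\la N^+$, and $F_a$ preserves $N^-y^\la$. By
\eqref{EF},
\[
E_aN^-\subset N^-\oplus N^-y^{\alpha_a},\qquad
F_aN^+\subset N^+\oplus y^{\alpha_a}N^+.
\]
Denote the first components by $\partial_a:N^-\to N^-$ and
$\partial'_a:N^+\to N^+$. Their divided powers obey the Leibniz rule, and
\[
\partial_a\tau_{ij}\doteq\delta_{i,a+1}\tau_{aj},\qquad
\partial'_a\rho_{ij}\doteq\delta_{ia}\rho_{a+1,j}\qquad(i\ne j).
\]
Their squares kill the generators, so their divided powers are defined over $\A$.

Order $\ZZ^\Qc$ lexicographically, so that $\alpha_a>0$. The spaces
$\bigoplus_{\la'\geqslant\la}N^-y^{\la'}N^+$ are then submodules. On the
subquotient $G_\la\cong N^-y^\la N^+$ we have
\begin{equation}\label{gr}
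\begin{aligned}
E_a^{(p)}(xy^\la x')&\doteq\sum_i\partial_a^{(i)}(x)\,E_a^{(p-i)}(y^\la x'),\\
F_a^{(p)}(xy^\la x')&\doteq\sum_iF_a^{(p-i)}(xy^\la)\,\partial_a'^{\,(i)}(x')
\end{aligned}
\end{equation}
for weight vectors $x\in N^-$ and $x'\in N^+$. All these statements pass to $\A$
and then to $\Bbbk$.

The space $\Ut_{\Qc,d}$ involves only those $\la$ whose entries are nonnegative
and have sum $d$. So it suffices to bound the sum, over these $\la$, of the
dimensions of the spaces of invariants of $W\ot G_\la$. Let $\pi:G_\la\to\Bbbk$
take the coefficient of the monomial $y^\la$.

{\it Step 2: $\pi$ does not vanish on any nonzero submodule $V\subset G_\la$.}
Let $x\in N^-$ be a nonzero vector of nonzero weight. Let $a+1$ be the smallest
row index which occurs in $x$, and let $p$ be the largest number of letters from
this row in a monomial of $x$. On the monomials with $p$ such letters,
$\partial_a^{(p)}$ moves all of them to row $a$, with a unit coefficient.
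Distinct monomials stay distinct, because row $a$ did not occur. The other
monomials are killed. So $\partial_a^{(p)}x\ne0$. The same argument works for
$N^+$ and $\partial_a'$, with $a$ the largest row index.

Now expand a nonzero weight vector of $V$ according to the heights $(h^-,h^+)$,
in the root lattice, of the factors from $N^-$ and $N^+$. The difference
$h^+-h^-$ is fixed, so there is a lowest nonzero component. If this component
has $h^->0$, then by \eqref{gr} and the previous paragraph some $E_a^{(p)}$
produces a vector whose lowest component has heights $(h^--p,h^+)$, with $p>0$.
If $h^+>0$, we use some $F_a^{(p)}$ in the same way. Eventually we reach a
vector with a nonzero component of heights $(0,0)$.

{\it Step 3: if $V\ne0$ is finite-dimensional, then $n_a\geqslant0$ and
$\pi(E_a^{(p)}V)=0$ for $p>n_a$.} Let $i$ be the largest integer such that some
monomial $\phi_a^iy^\la\eta_a^j$ occurs in some $x\in V$. It exists by Step~2.
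By \eqref{gr} and the maximality of $i$, this is the only monomial of $x$ which
contributes to the coefficient of $\phi_a^{i+p}y^\la\eta_a^j$ in $F_a^{(p)}x$.
For $p>0$ that coefficient must vanish. So \eqref{binom} gives
$\qbin{b+p-1}{p}=0$ for all $p>0$, where $b=i-n_a$. If $b>0$, this contradicts
the identity
\[
\sum_{p\geqslant0}\qbin{b+p-1}{p}z^p=\prod_{l=0}^{b-1}(1-q^{b-1-2l}z)^{-1}.
\]
Hence $0\leqslant i\leqslant n_a$. By \eqref{gr}, for any $x\in V$ the number
$\pi(E_a^{(p)}x)$ is a multiple of the coefficient of $\phi_a^py^\la$ in $x$. It
therefore vanishes for $p>n_a$.

{\it Step 4: the bound.} Let $\Xi\in W\ot G_\la$ be a nonzero invariant. Then
$(1\ot h)\Xi=(S(h)\ot1)\Xi$ for each divided power $h$. So the smallest subspace
$V$ with $\Xi\in W\ot V$ is a finite-dimensional submodule. Put
$w=(1\ot\pi)\Xi$, which is a vector of weight zero in $W$. By Step~2, $w\ne0$.
By Step~3, $\la$ is the reverse of a partition $\nu$. Since
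$S(e_a^{(p)})\doteq e_a^{(p)}K_a^{-p}$, Step~3 also gives
\[
e_a^{(p)}w=0\qquad\text{for}\quad p>n_a.
\]

Let $\Lambda$ be the Weyl module with lowest weight $\la$, so that
$\ch\Lambda=s_\nu(\mathbf w)$. By (W1) there is a $\mathbf U^+$-homomorphism
$\Lambda\to W$ which takes the lowest weight vector to $w$. Viewed in
$W\ot\Lambda^*$, it is a vector of weight $-\la$ killed by all $e_a^{(p)}$ with
$p>0$. Thus the invariants of $W\ot G_\la$ embed linearly in the space of such
vectors.

By (W2), the module $W\ot\Lambda^*$ is filtered by duals of Weyl modules. In
such a dual, the vectors killed by all $e_a^{(p)}$ form the highest weight line,
because a Weyl module is generated over $\mathbf U^+$ by its lowest weight
vector. So the dimension of our space is at most the number of quotients with
highest weight $-\la$. This number is
\[
\langle\ch W\cdot\ch\Lambda^*,\ch\Lambda^*\rangle
=\langle\ch W\cdot s_\nu(\mathbf w),s_\nu(\mathbf w)\rangle.
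\]
Summing over $\la$ completes the proof.
\end{proof}

\begin{thm}\label{thm:finite}
Let $\Bbbk$ be a commutative ring and let $q\in\Bbbk$ be invertible. Let $n=m+k$
and $\kappa=q^{2k}$. Then
\[
\Phi_n:\Cr\ot\Pt\to\Ar_m(n)
\]
is surjective, and its kernel is generated by the $\Theta^{(r)}_{IJ}$ with
$r>k$. The images of the standard monomials of depth at most $k$ form a basis of
$\Ar_m(n)$. In particular, $\Phi_n$ is bijective in degrees at most $k$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:kernel}, only surjectivity has to be proved. Suppose first
that $\Bbbk$ is a field, and put $W=\Ut_m\ot\mathcal X\ot\mathcal B$.
Multiplication $W\ot\Ue_\Qc\to\Ue_n$ is a module map. It is injective by
Lemma~\ref{lem:fact}, because right multiplication by a power of $g^2$ moves any
element into $W\ot\Ut_\Qc$. So $\Ar_m(n)$ is the space of invariants which lie
in $W\ot\Ut_\Qc$.

The components of $W$ of fixed degree and $\Pc$-weight are finite-dimensional
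modules, and they satisfy the hypothesis of Proposition~\ref{prop:bound}. Their
characters have the generating series
\[
H\prod_{j\in\Pc,\ a\in\Qc}(1-w_a/v_j)^{-1}(1-\zeta v_j/w_a)^{-1}.
\]
Hence the generating series of $\Ar_m(n)$ is bounded coefficientwise by
\[
H\sum_{\ell(\nu)\leqslant k}\zeta^{|\nu|}\Big\langle
s_\nu(\mathbf w)\prod_{j,a}(1-w_a/v_j)^{-1},\
s_\nu(\mathbf w)\prod_{j,a}(1-\zeta v_jw_a)^{-1}\Big\rangle .
\]
By the Pieri rule,
\[
s_\nu(\mathbf w)\prod_{j,a}(1-v_jw_a)^{-1}
=\sum_{\ell(\mu)\leqslant k}s_{\mu/\nu}(\mathbf v)\,s_\mu(\mathbf w).
\]
So the bound equals \eqref{char}, which is the generating series of the image of
$\Phi_n$. This proves surjectivity over a field.

Now work over $\A$, and fix a degree and a weight with zero $\Qc$-part. By
Theorem~\ref{thm:kernel}, the corresponding component of $\Ut_n$ is the direct
sum of a component of the image of $\Phi_n$ and a free module $V$ of finite
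rank. Restricted to $V$, the operators $E_a^{(p)}$ and $F_a^{(p)}$ with
$p\geqslant1$ together form a matrix over $\A$ with finitely many columns. We
have just shown that this matrix is injective over every residue field. So its
maximal minors generate the unit ideal, and it is injective over every $\Bbbk$.
Thus $\Bbbk\ot_\A V$ contains no nonzero invariants, as required.
\end{proof}

The relations with $s\leqslant1$ eliminate $c_r$ and $\tau_{ij}^{(r)}$ for $r>k$.
So $\Ar_m(n)$ is generated by $(k+1)m^2+k$ elements. For example, $\Ar_1(n)$ is
the polynomial algebra in $\bar\tau_{11}$ and the images of $c_r$ and
$\tau_{11}^{(r)}$ with $1\leqslant r\leqslant k$.

We can also describe the centralizer in the whole algebra $\U_n$. For
$k\geqslant1$, let $\Cr_k$ be the quotient of $\Cr[\gamma,\gamma^{-1}]$ by the
relations $c_k=(-1)^kq^{k(k-1)}\gamma^2$ and $c_r=0$ for $r>k$.

\begin{cor}\label{cor:full}
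Let $\Bbbk$ be a domain in which $q$ is not a root of unity, and let
$k\geqslant1$. The centralizer of $\U_q(\gl_k)$ in $\U_q(\gl_{m+k})$ is
isomorphic to the quotient of $\Cr_k\ot\Ua$ by the relations
\begin{equation}\label{trunc}
c(u)\,t_{IJ}(u)=(-u)^{-s}q^{s(2k+s-1)}\,c(u)\,\bar t_{IJ}(u),
\qquad|I|=|J|=s\geqslant1.
\end{equation}
\end{cor}

\begin{proof}
Call the quotient $\mathrm B$. By \eqref{two}, the map $\Psi_n$ and the
assignments $\gamma\mapsto g$, $c(u)\mapsto\Delta(u)g$ define a homomorphism
from $\mathrm B$ to the centralizer. The proof of Lemma~\ref{lem:van}, with
\eqref{trunc} in place of \eqref{two}, shows that $\Theta^{(r)}_{IJ}=0$ in
$\mathrm B$ for $r>k$. So Theorem~\ref{thm:finite} gives a homomorphism
$\iota:\Ar_m(n)\to\mathrm B$ which lifts the inclusion of $\Ar_m(n)$ in $\U_n$.

Let $\Gamma$ be the group generated by $\gamma$ and the $\bar t^{\,(0)}_{ii}$.
It normalizes the image of $\iota$, and the squares of these generators lie in
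that image. Since $c_k$ is invertible, \eqref{trunc} expresses $\oT(u)$ through
$T(u)$. So $\Gamma$ and the image of $\iota$ generate $\mathrm B$. After
multiplication by an element of $\Gamma$, any element of $\mathrm B$ therefore
becomes a sum of terms $\iota(x)h$, where $h$ runs over the square-free products
of the generators of $\Gamma$. Injectivity now follows from \eqref{parity}.

Conversely, let $x$ centralize $\U_\Qc$. After multiplying by a power of the
central element $y_1\cdots y_n$, which comes from $\Gamma$, we may write
$x=\sum_\epsilon x_\epsilon\bar t^{\,\epsilon}$ with $x_\epsilon\in\Ut_n$. By
\eqref{parity}, each summand has $\Qc$-weight zero and commutes with $\Ut_\Qc$.
In particular,
$\phi_ax_\epsilon=q^{\epsilon_a-\epsilon_{a+1}}x_\epsilon\phi_a$ for $m<a<n$.
By Lemma~\ref{lem:pbw}, $\phi_a$ commutes with a monomial of $\Qc$-weight zero
up to an even power of $q$, modulo terms of larger energy. Comparing the terms
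of least energy, we get $\epsilon_a=\epsilon_{a+1}$ whenever $x_\epsilon\ne0$.
So $\bar t^{\,\epsilon}$ comes from $\Gamma$ and $x_\epsilon\in\Ar_m(n)$. This
proves surjectivity.
\end{proof}

\begin{rem}\label{rem:root}
Suppose that $q^N=1$ with $N\geqslant1$, and that $n>m\geqslant1$. Then the
ordinary centralizer of $\Ut_\Qc$ in $\Ut_n$ is strictly larger than $\Ar_m(n)$.
For $k\geqslant2$ it contains $y_n^N$, while $F_{n-1}^{(N)}(y_n^N)\ne0$ by
\eqref{binom}. For $k=1$ it contains $\tau_{n1}^N$, which has nonzero
$\Qc$-weight. So over a domain, $\Phi_n$ maps onto the ordinary centralizer if
and only if $q$ is not a root of unity.
\end{rem}

\section{Structure of the Olshanski algebra}

Let $n>m$, and order the generators of $\Ut_n$ so that the $\bar\tau_{in}$ come
last. Consider the subalgebra of elements whose weights have zero $n$-th
coordinate. Let $o_n$ be the linear map from this subalgebra to $\Ut_{n-1}$
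which discards the ordered monomials involving the index $n$. Over $\mathbb C(q)$
this is the homomorphism of \cite[Section~5]{HM}, namely the reduction modulo
the left ideal generated by the $\bar\tau_{in}$. Hence it is a homomorphism over
$\A$, and then over every $\Bbbk$. It preserves the degree.

Expand the minors in \eqref{Phi} by \eqref{minor}. Each term ends with a factor
from column $n$, and modulo the left ideal only $\tau_{nn}=1$ survives from this
factor. Therefore
\[
o_n\circ\Phi_n=\Phi_{n-1}.
\]
By Theorem~\ref{thm:finite}, $o_n$ maps $\Ar_m(n)$ onto $\Ar_m(n-1)$. As in
\cite{HM}, the {\it Olshanski algebra\/} $\Ar_m$ consists of the sequences
$(x_n)_{n\geqslant m}$ of bounded degree such that $x_n\in\Ar_m(n)$ and
$o_n(x_n)=x_{n-1}$. The maps $\Phi_n$ define a homomorphism
\[
\Phi:\Cr\ot\Pt\to\Ar_m.
\]
By \eqref{Phi}, the subalgebra $\At$ of \cite{HM} is $\Phi(\Cr)$, and the
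homomorphism \eqref{emb} is given by
$\varphi(\tau_{ij}(u))=\Phi(c(u)\tau_{ij}(u))$. We regard $\Ut_m$ as the
subalgebra of constant sequences.

\begin{thm}\label{thm:limit}
Let $\Bbbk$ be a commutative ring and let $q\in\Bbbk$ be invertible. Then $\Phi$
is an isomorphism. The homomorphism $\varphi$ extends to an embedding of $\Pt$
such that $\bar\tau_{ij}^{(0)}\mapsto\bar\tau_{ij}$, and
\[
\Ar_m=\At\ot\varphi\big(\Pt\big),\qquad\At\cong\Bbbk[c_1,c_2,\dots].
\]
\end{thm}

\begin{proof}
Since the $o_n$ preserve the degree, $\Ar_m$ is the direct sum over $d$ of the
projective limits of the components of degree $d$. By Theorem~\ref{thm:finite},
$\Phi_n$ is bijective in degree $d$ for all $n\geqslant m+d$. So $\Phi$ is
bijective.

The assignment $T(u)\mapsto c(u)T(u)$, $\oT(u)\mapsto\oT(u)$ defines a
$\Cr$-linear automorphism of $\Cr\ot\Ua$. It restricts to an automorphism
$\beta$ of $\Cr\ot\Pt$. The isomorphism $\Phi\circ\beta$ maps $\Cr$ onto $\At$,
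agrees with $\varphi$ on $\Yt$, and takes $\bar\tau_{ij}^{(0)}$ to
$\bar\tau_{ij}$.
\end{proof}

\begin{cor}
The algebra $\Ar_m$ is a free left module over $\At\ot\varphi(\Yt)$. The ordered
monomials in the $\bar\tau_{ij}$ with $1\leqslant i\leqslant j\leqslant m$ form
a basis. In particular, the decomposition \eqref{conj} is false for every
$m\geqslant1$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:limit} with the bases of ordered monomials in
Theorem~\ref{thm:kernel}(i).
\end{proof}

\begin{rem}
The origin of the additional generators can be seen at $q=1$, where $\U_n$ is
commutative. There $\Psi_n(T(u))$ is a Schur complement of $T-\oT u^{-1}$, and
its coefficient of $u^{-1}$ is
\[
-\oT_{\Pc\Pc}+\oT_{\Pc\Qc}\,T_{\Qc\Qc}^{-1}\,T_{\Qc\Pc}.
\]
The $q$-Yangian supplies this sum, but each of the two summands is invariant by
itself.
\end{rem}

\end{document}
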